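\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{s}}

\begin{document}

\title{A centroid proof of the symmetry theorem for homogeneous IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $K\subset\R$ is generated by a homogeneous IFS with factor $r$ and by another with factor $-r$, each satisfying the open set condition. Zhang proved that $K$ is then symmetric, settling a question of Feng and Wang. We give a simpler proof, which consists in computing the centroid of a single piece of $K$. It also works in $\R^d$.
\end{abstract}

\subjclass[2020]{28A80}
\keywords{self-similar set, generating IFS, open set condition, centroid}
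\maketitle

\section{Introduction}

A \emph{homogeneous iterated function system} (IFS) on $\R$ is a family of maps $\Phi=\{x\mapsto\rho x+a: a\in A\}$, where $0<|\rho|<1$ and $A\subset\R$ is a finite set with at least two elements. We abbreviate it to $\Phi=\rho x+A$ and call $\rho$ its \emph{contraction factor}. Exactly one nonempty compact set $K$ satisfies
\begin{equation}\label{at}
K=\bigcup_{a\in A}(a+\rho K).
\end{equation}
This set is the \emph{attractor} of $\Phi$, the sets $a+\rho K$ are its \emph{pieces}, and $\Phi$ is said to \emph{generate} it. It is \emph{symmetric} if $K=c-K$ for some $c\in\R$.

The \emph{open set condition} (OSC) asks for a nonempty bounded open set $U$ whose images under the maps of $\Phi$ are pairwise disjoint subsets of $U$. Two stronger requirements are the \emph{convex open set condition} (COSC), in which $U$ is an interval, and the \emph{strong separation condition} (SSC), in which the pieces are pairwise disjoint.

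One set has many generating IFSs. Feng and Wang \cite{FW} studied the semigroup formed by the homogeneous ones with the OSC, and Deng and Lau \cite{DL13,DL17} continued this work in higher dimensions. In \cite[Open Question 1]{FW}, Feng and Wang asked whether $K$ has to be symmetric when the semigroup contains two systems with opposite contraction factors. They proved this under the COSC \cite[Lemma 3.4]{FW}, and Xiao proved it under the SSC \cite[Theorem 1.5]{Xiao}. The full answer is due to Zhang \cite[Theorem 1.1]{Zhang}, and our purpose is to give it a simpler proof.

\begin{theorem}[Zhang]\label{main}
Let $0<r<1$. If $K\subset\R$ is generated both by $\Phi=rx+A$ and by $\Psi=-rx+B$, and each of these systems satisfies the OSC, then $K$ is symmetric.
\end{theorem}

Zhang's proof, the only earlier one we know of, applies \cite[Propositions 2.1 and 2.2]{FW} to the four compositions of $\Phi$ and $\Psi$ to obtain identities between sumsets. It then constructs two permutations, shows by induction that $B$ is a translate of $A$, and uses generating functions to deduce that $A$, and hence $K$, is symmetric.

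Our proof needs none of these steps. A piece of $\Phi$ and a piece of $\Psi$ are mirror images, so their intersection is symmetric about the midpoint of their centroids. Among the pieces of both systems, take one whose centroid is rightmost. The other system cuts it into symmetric parts, none centred to the right of that centroid. For the piece to balance, every part of positive mass must be centred exactly there, and so the piece is symmetric.

The mirror relation between the pieces is not new: it is used in the proof of \cite[Theorem 1.5]{Xiao} and, in discrete form, in that of \cite[Lemma 2.2]{Zhang}. Xiao also uses Hausdorff measure to prove equalities of sets, and \cite[Lemma 3.1]{Xiao} is a precursor of our Lemma \ref{key}, for disjoint unions whose translations are already known to match. Our contribution is the centroid computation, which removes the need to match the translations.

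We write $\Hs$ for $s$-dimensional Hausdorff measure. It is preserved by isometries and multiplied by $r^s$ under scaling by $r$. The only other result we use is the classical theorem of Moran and Hutchinson (\cite{Moran,Hut}; see \cite[Theorem 9.3]{Fal}): if $\rho x+A$ satisfies the OSC, $K$ is its attractor and $s=\dim_H K$, then
\begin{equation}\label{moran}
\#A\cdot|\rho|^s=1\qquad\text{and}\qquad 0<\Hs(K)<\infty.
\end{equation}
A union is called \emph{almost disjoint} if any two of its terms meet in an $\Hs$-null set. Section 2 contains two lemmas, and Section 3 deduces the theorem.

\section{Two Lemmas}

The first lemma is standard, and we prove it for completeness.

\begin{lemma}\label{standard}
Let $K$ be the attractor of an IFS $\rho x+A$ with the OSC, and let $s=\dim_H K$. Then the union \eqref{at} is almost disjoint, and every nonempty relatively open subset of $K$ has positive $\Hs$-measure.
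\end{lemma}

\begin{proof}
By \eqref{moran}, the measures of the pieces add up to the finite measure of their union, so their overlaps are null. By iterating \eqref{at}, every point of $K$ lies in arbitrarily small similar copies of $K$ contained in $K$, and these have positive measure.
\end{proof}

The second lemma is the centroid computation. It does not involve self-similarity.

\begin{lemma}\label{key}
Let $L\subset\R$ be compact, with $\Hs(L)<\infty$ and $\int_L x\,d\Hs(x)=0$. Suppose that $A,B\subset\R$ are nonempty finite sets such that
\begin{equation}\label{tile}
\bigcup_{a\in A}(a+L)=\bigcup_{b\in B}(b-L),
\end{equation}
both unions being almost disjoint. Then $\Hs(L\setminus(-L))=0$.
\end{lemma}

\begin{proof}
Neither the hypotheses nor the conclusion change if we exchange $(A,L)$ with $(B,-L)$, or if we translate $A$ and $B$ by the same amount. We may therefore assume that
\[
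\max B\le\max A=0.
\]
Since $0\in A$, \eqref{tile} shows that $L$ is the almost disjoint union of the sets
\[
E_b=L\cap(b-L),\qquad b\in B.
\]
The reflection $x\mapsto b-x$ maps $E_b$ onto itself, preserves $\Hs$, and changes the sign of $x-b/2$. Hence $x-b/2$ has integral zero over $E_b$, and
\begin{equation}\label{balance}
0=\int_L x\,d\Hs(x)=\sum_{b\in B}\int_{E_b}x\,d\Hs(x)=\sum_{b\in B}\frac b2\,\Hs(E_b).
\end{equation}
No term of the last sum is positive, so every term vanishes. Thus the sets $E_b$ with $b\ne0$ are null, and they cover $L\setminus(-L)$.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s=\dim_H K$. Since $0<\Hs(K)<\infty$, we may move the origin to the centroid of $K$, so that $\int_K x\,d\Hs(x)=0$. This changes $A$ and $B$ but preserves the contraction factors and the OSC.

Put $L=rK$. Then $\int_L x\,d\Hs(x)=0$, both unions in \eqref{tile} equal $K$, and both are almost disjoint by Lemma \ref{standard}. Lemma \ref{key} gives
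\[
\Hs(K\setminus(-K))=r^{-s}\,\Hs(L\setminus(-L))=0.
\]
The set $K\setminus(-K)$ is relatively open in $K$, so it is empty by Lemma \ref{standard}. Thus $K\subset-K$, and taking negatives gives $K=-K$.
\end{proof}

\begin{remark}
The same proof shows that $K\subset\R^d$ is centrally symmetric whenever it is generated by two systems $rOx+A$ and $-rOx+B$ with the OSC, where $O$ is an orthogonal matrix. Indeed, \eqref{moran} holds in $\R^d$ with $r$ in place of $|\rho|$. Put $L=rOK$, and take the maxima in the proof of Lemma \ref{key} in the lexicographic order. The terms of the last sum in \eqref{balance} are then vectors that are lexicographically at most $0$ and add up to $0$, so again they all vanish.
\end{remark}

\end{document}
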